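\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\cc{\mathbb C}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\mca{\mathcal A}
\def\mcb{\mathcal B}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\title{On rationally integrable polygonal and piecewise\\ $C^1$-smooth projective billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A projective billiard is a planar domain whose boundary carries a transversal line field, which replaces the normal in the reflection law. A.~Glutsyuk classified the projective billiards having a first integral that is rational and $0$-homogeneous in the velocity, under two assumptions: the boundary is piecewise $C^4$-smooth, and it contains a nonlinear arc. We remove the second assumption and weaken the first one to piecewise $C^1$-smoothness. The main case is that of polygons. Integrable polygonal billiards are of four types. Three of them come from finite reflection groups, rational Euclidean polygons and dual pencils of conics. The fourth is given by an explicit table of thirteen families. It includes triangles whose integrals have minimal degree $4j+2$, for every $j\geq1$. The proof rests on the determination of all pairs of nonlinear involutions $(x,y)\mapsto(x,f(x)-y)$, $(x,y)\mapsto(g(y)-x,y)$, with rational $f$ and $g$, that have a common rational invariant.
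\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting, brief description of the results and plan of the paper}

A Euclidean reflection keeps the tangential component of the velocity and reverses the normal one. S.~Tabachnikov \cite{tab} allowed any transversal direction to play the role of the normal. The resulting class of systems contains the billiards on all surfaces of constant curvature.

\begin{definition}
A \emph{projective billiard} is a connected domain $\Omega\subset\rr^2$ whose boundary is a locally finite union of compact regular embedded $C^1$-smooth arcs, each carrying a transversal line field. The \emph{reflection} at a boundary point is the linear involution equal to $1$ on the tangent line and to $-1$ on the transversal line. The billiard is \emph{polygonal} if all the arcs are segments.
\end{definition}

We assume no regularity of the line fields, and we disregard their values at finitely many points of each arc. The domain may be unbounded.

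A billiard is \emph{rationally $0$-homogeneously integrable}, or briefly \emph{rationally integrable}, if its flow has a non-constant first integral that is a rational $0$-homogeneous function of the velocity, of uniformly bounded degree. Invariance under the free motion inside $\Omega$ forces such an integral to be a rational function of the line along which the particle moves. This step does not involve the boundary; see \cite{grat} and \cite[Subsection 3.1]{multi}. We therefore use integrability in the following form:
\begin{quote}
\emph{there is a non-constant rational function $R$ on the dual projective plane whose restriction to the pencil of lines through each boundary point is invariant under the reflection at that point.}
\end{quote}

Glutsyuk \cite{grat,multi} found all the rationally integrable billiards that are piecewise $C^4$-smooth and not polygonal. Here we find all the rationally integrable billiards. We show that $C^1$-smooth arcs give nothing new, whereas polygons give many new cases. We do not treat the different problem, posed in \cite{multi}, of billiards with a single integral polynomial in the velocity.

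Duality turns a side of a polygon into the following object, introduced in \cite{multi}.

\begin{definition}
A \emph{vertex} is a point $A$ of the real or complex projective plane, together with non-trivial projective involutions $\sigma_\ell:\ell\to\ell$ fixing $A$. They are given for the lines $\ell$ from a non-empty open subset of the pencil through $A$. Families that differ on finitely many lines are identified. The vertex \emph{carries} a birational involution $\sigma$ of the plane if $\sigma_\ell=\sigma|_\ell$. It is \emph{projective} if it carries a projective transformation.

A \emph{multibilliard without curves} is any collection of vertices; a point may occur in it several times. It is \emph{rationally integrable} if there is a non-constant rational function $R$, called an \emph{integral}, whose restrictions to the lines $\ell$ are invariant under all the $\sigma_\ell$.
\end{definition}

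Thus a polygonal billiard is rationally integrable exactly when its dual multibilliard is. The results are stated in Subsections 1.3 and 1.4. They are proved in Section 2 for multibilliards and in Section 3 for billiards. Section 4 contains examples.

\subsection{Previous results: billiards with a nonlinear arc}

\begin{theorem}[Glutsyuk \cite{grat}]\label{tA}
A connected nonlinear $C^4$-smooth arc carrying a rationally integrable projective billiard structure lies in a conic.
\end{theorem}

The structures themselves are listed in \cite{grat}. Each of them is either defined by a dual pencil of conics, or belongs to an explicit list of so-called exotic structures.

\begin{theorem}[Glutsyuk {\cite[Subsections 1.4, 1.5, 2.2]{multi}}]\label{tB}
1) Let arcs of two distinct regular conics carry projective billiard structures with a common integral $R$. Then $R$ is constant on each conic of the pencil spanned by the two dual conics.

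2) A non-polygonal piecewise $C^4$-smooth projective billiard is rationally integrable if and only if either it is of dual pencil type, or it is bounded by arcs of one conic with an exotic structure and possibly by segments of lines admissible for that structure.
\end{theorem}

Billiards of dual pencil type and admissible lines are defined by explicit lists in \cite[Subsection 1.5]{multi}. Our proofs do not use the content of these lists.

\subsection{Main results: classification of rationally integrable multibilliards without curves}

We begin with two vertices, placed at the infinite points of the coordinate axes of an affine chart $(x,y)$. Their involutions have the form
\begin{equation}\label{pair}
\sigma_1(x,y)=(x,\,f(x)-y),\qquad \sigma_2(x,y)=(g(y)-x,\,y).
\end{equation}
The map $\sigma_1$ is projective exactly when $f$ is \emph{affine}, that is, a polynomial of degree at most one. The same holds for $\sigma_2$ and $g$.

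\begin{theorem}\label{t2}
Let $f$, $g$ be real or complex rational functions, neither of them affine. The involutions \eqref{pair} have a common non-constant rational invariant if and only if $(f,g)$ belongs to the table below, up to affine changes of $x$ and of $y$ (real ones in the real case) and the exchange of $x$ and $y$. In every row the polynomial $H$ satisfies $H\circ\sigma_1=\pm H$ and $H\circ\sigma_2=\pm H$.
\end{theorem}

In the table we write
$$u=xy,\qquad W=xy^2-y,\qquad Y=y^2-\gamma,\qquad Z=W-\gamma x=Yx-y.$$

{\renewcommand{\arraystretch}{1.75}
$$\begin{array}{r|c|c|l}
 & f & g & H\\ \hline
1 & \beta-x+\frac rx & \beta-y+\frac sy & xy(x+y-\beta)-ry-sx\\
2 & \frac{rx+r_0}{x^2-\alpha} & \frac{ry+s_0}{y^2-\beta} & (x^2-\alpha)(y^2-\beta)-rxy-r_0y-s_0x\\
3 & \frac1x & \frac{B'}{2B}+\frac{k_1y^2+k_0}{B} & e_2W^2+e_1xW+e_0x^2-k_1W-k_0x\\
4 & \frac1x & \frac1{2y}+\frac{y+\kappa}Y & (u-\frac12)(Z-\kappa)\\
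5 & \frac1x & \frac{j}{(j+1)y},\ \ j=1,2,\dots & x\prod_{i=1}^j\bigl(u-\frac i{j+1}\bigr)\\
6 & \frac1x & \frac{4y}{3Y} & x(Z^2-\frac\gamma9)+\frac29Z\\
7 & \frac1x & \frac4{3(y-c)} & (Z-\frac{5c}3)\bigl(x(Z-\frac c3)+\frac29\bigr)\\
8 & \frac1x & \frac{3y+2\kappa}{2Y} & (xZ+\frac14)\bigl((Z-\kappa)^2-\frac\gamma4\bigr)\\
9 & \frac1x & \frac2{3y}+\frac{4y}{3Y} & W(Z^2-\frac\gamma9)-\frac{2\gamma}9Z\\
10 & \frac1x & \frac2{3y}+\frac4{3(y-c)} & (Z-\frac{5c}3)\bigl(W(Z-\frac c3)-\frac{2\gamma}9\bigr)\\
11 & \frac1x & \frac1{2y}+\frac{3y+2\kappa}{2Y} & (WZ-\frac\gamma4)\bigl((Z-\kappa)^2-\frac\gamma4\bigr)\\
12 & \frac1x & \frac5{4y}+\frac\kappa{y^2} & (u-\frac12)LL^*\\
13 & \frac1x & \frac4{3y}+\frac\kappa{y^2} & (u-\frac13)(u-\frac23)(W-\kappa)LL^*
\end{array}$$}

In row 3, $B=e_2y^4+e_1y^2+e_0\not\equiv0$. In rows 6--11, $\gamma\neq0$, and in rows 7 and 10, $\gamma=c^2$. In rows 12 and 13, $\kappa\neq0$ and
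$$L=W-\kappa+(s-1)y,\qquad L^*=u^2-su-\kappa x+s-1,$$
with $s=\frac54$ and $s=\frac43$ respectively. Otherwise the parameters are arbitrary, provided that $f$ and $g$ are not affine.

In row 1 the cubic $H$ is quadratic on the lines $x+y=\mathrm{const}$ as well. Hence it is preserved by a third involution,
$$\sigma_3(x,y)=\Bigl(y+\frac{r-s}{x+y-\beta},\ x-\frac{r-s}{x+y-\beta}\Bigr).$$

\begin{theorem}\label{tall}
A real or complex multibilliard without curves is rationally integrable if and only if it has one of the following types.

\smallskip
{\rm(I)} All the vertices are projective, and their involutions generate a finite group.

\smallskip
{\rm(II)} There is a point $O$ such that every vertex distinct from $O$ carries a projective involution fixing $O$, and these involutions generate a finite group of transformations of the pencil of lines through $O$. The structures at $O$, if any, are arbitrary.

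\smallskip
{\rm(III)} The vertices carry birational involutions that preserve a pencil of conics with regular generic member and generate a finite group of transformations of its parameter line.

\smallskip
{\rm(IV)} There are an affine chart, a triple $(f,g,H)$ from the table and a constant $h$ such that every vertex carries an involution $\sigma$ with
$$(H+h)\circ\sigma=\pm(H+h),$$
and $\sigma$ is $\sigma_1$, $\sigma_2$, an affine involution or, in row 1, $\sigma_3$.
\end{theorem}

A polynomial is \emph{composite} if it is a polynomial of degree at least two in another polynomial.

\medskip\noindent{\bf Addendum to Theorem \ref{tall}.} {\it Outside rows 2 and 3 the polynomial $H$ is never composite. Let a multibilliard of type {\rm(IV)} contain $\sigma_1$ and $\sigma_2$, and let $H$ be non-composite. Then the minimal degree of an integral is $\deg H$ if all the involutions preserve $H$, and $2\deg H$ otherwise.}

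\begin{remark}\label{rconic}
A multibilliard of type (III) stays integrable when a regular conic of the pencil is added to it, with the structure defined by the pencil. So the vertex collections of type (III) are exactly those of the pencil type multibilliards listed in \cite[Subsection 1.4]{multi}.
\end{remark}

\subsection{Application: classification of all rationally integrable projective billiards}

\begin{theorem}\label{tC1}
A compact regular embedded $C^1$-smooth arc carrying a rationally integrable projective billiard structure is a finite union of conical arcs and segments.
\end{theorem}

\begin{theorem}\label{tfinal}
A projective billiard with piecewise $C^1$-smooth boundary is rationally integrable if and only if either it belongs to the list of Theorem \ref{tB}, Statement 2), or it is polygonal and projectively equivalent to one of the following billiards.

\smallskip
{\rm(I)} The billiard in a spherical polygon whose sides lie in mirrors of a finite reflection group.

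{\rm(II)} The billiard in a Euclidean polygon whose finite sides make angles commensurable with $\pi$, with bounded denominators. Sides in the line at infinity are allowed and carry arbitrary transversal line fields.

{\rm(III)} A polygon whose sides form a collection of admissible segments allowed in a billiard of dual pencil type.

{\rm(IV)} A polygon whose dual multibilliard has type {\rm(IV)}.
\end{theorem}

The line fields of type (IV) are written out in Section 4.

\subsection{Plan of the proofs}

Step 1 (Subsection 2.1). The involution at a vertex multiplies the numerator and the denominator of an integral by $\pm1$. This reduces Theorem \ref{t2} to a question on polynomial invariants.

Step 2 (Subsections 2.2 and 2.3). We check the table and prove that it is complete. Degree estimates lead either to rows 1--3, or to $f=1/x$. In the latter case the odd part of $g$ is a logarithmic derivative, and a difference equation restricts its residues. What remains is essentially the equation $\frac2N+\frac1j=1$ in positive integers.

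Step 3 (Subsection 2.4). Two non-projective vertices determine the foliation by level curves of the integral, and hence restrict all the other vertices. The remaining cases reduce to groups of projective transformations.

Step 4 (Section 3). Along a $C^1$-smooth arc, the integral takes only countably many values on the tangent lines. This gives algebraicity, after which Theorems \ref{tA} and \ref{tB} apply.

\subsection{Historical remarks}

The polynomial version of the Birkhoff Conjecture is due to S.~Bolotin. It was settled by M.~Bialy, A.~Mironov and Glutsyuk; see \cite{bm,gl} and the references there. The papers \cite{grat,multi} extend this circle of results to projective billiards, and they are the closest predecessors of the present one. The later papers \cite{caust,exot} deal with complex caustics and with the dynamics of the exotic structures on conics. Polygonal projective billiards were studied by C.~Fierobe \cite{fier} in connection with open sets of periodic orbits.

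Compositions of involutions \eqref{pair} go back to E.~McMillan \cite{mcm}, and row 2 is the asymmetric form of his map. Row 1 consists of Manin involutions of a pencil of cubics; see \cite{manin}. Invariants that change sign, and invariants that are quadratic in only one variable, as in rows 3 and 4, appear in \cite{hky,kj}. Other rows may also have appeared among the many known integrable maps. The point of Theorem \ref{t2} is that the list is complete.

Birationality of the involution at a vertex is proved in \cite[Subsection 2.3]{multi}. The sign argument in Lemma \ref{lvert} is the one used in \cite[Subsection 3.2]{multi}. Lemma \ref{lres} is an algebraic form of singularity confinement \cite{grp}, and it is close in spirit to the analysis of quasihomogeneous parts in \cite{grat}.

\section{Multibilliards without curves. Proofs of Theorems \ref{t2} and \ref{tall}}

We work over $\cc$. When the data are real, all the coordinate changes that bring them to normal form are real.

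\subsection{One vertex}

\begin{lemma}\label{lvert}
Let a vertex $A$ be the infinite point of the $y$-axis. Let $R=F_1/F_2$ be its integral, where $F_1,F_2\in\cc[x,y]$ are coprime and $R$ depends on $y$. Then $A$ carries an involution $\sigma(x,y)=(x,f(x)-y)$, where $f$ is a rational function determined by $R$, and $F_i\circ\sigma=\pm F_i$. If $A$ is not an indeterminacy point of $R$, then $\sigma$ is projective.
\end{lemma}

\begin{proof}
For all but finitely many $x$, the polynomials $F_i(x,\cdot)$ are coprime and have full degree. The involution of the corresponding line has the form $y\mapsto f(x)-y$. It preserves their ratio, hence the zero divisor of each of them, and so it multiplies each by $\pm1$. One of the $F_i$ equals $a(x)y^n+a_1(x)y^{n-1}+\dots$ with $n\geq1$. Summing its roots gives
\begin{equation}\label{vieta}
f=-\frac{2a_1}{na}.
\end{equation}
If $A$ is not an indeterminacy point, we can choose this $F_i$ with $n=\deg F_i$. Then $a$ is constant and $\deg a_1\leq1$.
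\end{proof}

For a rational function $f=p/q$ in lowest terms, put $\deg f=\max(\deg p,\deg q)$. For a polynomial $F$ we use the notation
$$F=a(x)y^n+a_1(x)y^{n-1}+\dots=b(y)x^m+b_1(y)x^{m-1}+\dots,\qquad a,b\not\equiv0.$$

\begin{lemma}\label{lring}
Let $F\neq0$ be a polynomial invariant under $\sigma_1$, and put $W_f=qy^2-py$. Then $n$ is even and
$$F=\sum_{j=0}^{n/2}C_j(x)W_f^j,\qquad C_j\in\cc[x],\qquad m=\max_j\,(\deg C_j+j\deg f).$$
In particular $a=C_{n/2}\,q^{n/2}$ and $m\geq\frac n2\deg f$. If $f(\infty)=\infty$, then $\deg b$ is the largest $j$ at which the maximum is attained, so $\deg b\leq\frac n2$.
\end{lemma}

\begin{proof}
Such an expansion exists with $C_j\in\cc(x)$. Suppose that some $C_j$ has a pole at $x_0\in\cc$. The most singular terms then give a non-trivial polynomial relation for $W_f(x_0,y)$. This is impossible, since $W_f(x_0,y)$ is non-constant.

The coefficient $w(y)$ of $x^{\deg f}$ in $W_f$ is a non-constant polynomial. Its powers are linearly independent, so the terms of top degree in $x$ do not cancel. If $f(\infty)=\infty$, then $\deg w=1$.
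\end{proof}

\subsection{Invariance of the polynomials in the table}

In rows 1 and 2 the polynomial $H$ is quadratic in each variable, and $\sigma_1$, $\sigma_2$ exchange its roots.

Let now $f=1/x$. Then $\sigma_1$ fixes $x$, $W$ and $Z$. It sends $u$ to $1-u$, $L$ to $L^*/x$ and $L^*$ to $xL$. Hence $H\circ\sigma_1=\pm H$ in rows 3--13.

The relation $H\circ\sigma_2=\pm H$ means that the roots of $H$, as a polynomial in $x$, are symmetric about $g/2$. In rows 3 and 4 there are two roots, and their sum is $g$. In row 5 the roots are $\frac{i}{(j+1)y}$, $0\leq i\leq j$. In rows 6, 7 and 8 the symmetry is read off from the factorizations
\begin{gather*}
H=(Yx-\tfrac23y)(Yx^2-\tfrac43yx+\tfrac13),\\
H=\bigl((y-c)x-\tfrac23\bigr)\bigl((y+c)x-\tfrac13\bigr)\bigl(Yx-y-\tfrac{5c}3\bigr),\\
H=\prod_{\pm}\bigl(Yx-\tfrac12(y\pm c)\bigr)\bigl(Yx-y-\kappa\pm\tfrac c2\bigr)\cdot Y^{-1},\qquad c^2=\gamma,
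\end{gather*}
respectively; in the last one the factor $Y^{-1}$ is taken once. In rows 12 and 13 the two roots of $L^*$ have sum $g$. So do the roots of the pair $(u-\frac12,L)$ in row 12, and of each of the pairs $(u-\frac23,L)$ and $(u-\frac13,W-\kappa)$ in row 13.

For rows 9--11 consider the birational involution
$$\iota(x,y)=(W,\,-1/y).$$
It exchanges $x$ and $W$ and commutes with $\sigma_1$. Since $W\circ\sigma_2=y^2g-2y-W$, it conjugates $\sigma_2$ to the involution of the same form with the function
\begin{equation}\label{iota}
g^\iota(y)=\frac2y+\frac1{y^2}\,g\Bigl(-\frac1y\Bigr).
\end{equation}
This takes rows 6, 7, 8 to rows 9, 10, 11, with $(\gamma,c,\kappa)$ replaced by $(1/\gamma,-1/c,-\kappa/\gamma)$. Exchanging $x$ and $W$ takes each polynomial $H$ to a constant multiple of the corresponding one.

Thus $H^2$ is a common invariant in every row.

\subsection{Completeness of the table. Proof of Theorem \ref{t2}}

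Let $f$ and $g$ be non-affine. Denote by $\mca$ the algebra of polynomials invariant under $\sigma_1$ and $\sigma_2$. If $F_1/F_2$ is a common invariant in lowest terms, then $F_1^2,F_2^2\in\mca$, by Lemma \ref{lvert}. So it suffices to prove the first statement of the next proposition.

\begin{proposition}\label{pmain}
Let $\mca\neq\cc$. Then $(f,g)$ belongs to the table, up to the coordinate changes of Theorem \ref{t2}. Moreover, any two elements of $\mca$ are algebraically dependent.
\end{proposition}

Fix a non-constant $F\in\mca$. If $F$ depended on one variable only, then $f$ or $g$ would be constant, by \eqref{vieta}. Hence $m,n>0$, and Lemma \ref{lring} gives
\begin{equation}\label{ineq}
m\geq\tfrac n2\deg f,\qquad n\geq\tfrac m2\deg g.
\end{equation}
We first prove two lemmas. If $f(\infty)$ is finite, a translation of $y$ makes it zero.

\begin{lemma}\label{lodd}
Let $f=r/x+O(x^{-2})$ as $x\to\infty$. Then the polynomial $b$ is even, and
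\begin{equation}\label{odd}
g(y)-g(-y)=\frac{2r}m\,\frac{b'(y)}{b(y)}.
\end{equation}
\end{lemma}

\begin{proof}
Expand the identity $F(x,f(x)-y)=F(x,y)$ as $x\to\infty$. The coefficients of $x^m$ and $x^{m-1}$ give $b(-y)=b(y)$ and $b_1(-y)-rb'(y)=b_1(y)$. It remains to substitute $b_1=-\frac m2gb$, which is \eqref{vieta} for $\sigma_2$.
\end{proof}

\begin{lemma}\label{lres}
Let $f=1/x+O(x^{-2})$ and $g=s/y+O(y^{-2})$ at infinity. For $c\in\cc$ put $s_c=\res_cg$ and $\mu_c=\mu_{-c}=\frac12(s_c+s_{-c})$.

{\rm(a)} The odd part of $g$ is $\sum_c\frac{\mu_c}{y-c}$, and $\sum_c\mu_c=s$.

{\rm(b)} Either $\mu_c=0$ or $\mu_c\geq\frac12$. The order of the pole of $g$ at $c$ is at most $2\mu_c$.

{\rm(c)} If $0<\mu_c<1$, then $\mu_c=1-\frac1N$ for an integer $N\geq2$. If this $N$ is odd, then $s_c$ and $s_{-c}$ are non-negative integer multiples of $\frac2N$.
\end{lemma}

\begin{proof}
Formula \eqref{odd} gives $\mu_c=\frac1m\ord_cb$ and Statement (a). By Lemma \ref{lring}, $b$ is divisible by the $\frac m2$-th power of the denominator of $g$. This gives the bound on the order of the pole. If $\mu_c\neq0$, then $g$ has a pole at $c$ or at $-c$, and (b) follows.

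Let $0<\mu_c<1$. Then the poles of $g$ at $\pm c$ are at most simple. Write
$$F(x,\pm c+v/x)=x^{E_\pm}h_\pm(v)+O(x^{E_\pm-1}),\qquad x\to\infty,$$
where $h_\pm$ are non-zero polynomials. The term $b(y)x^m$ shows that $E_\pm\geq m(1-\mu_c)>0$. The involution $\sigma_1$ sends $c+v/x$ to $-c+(1-v)/x+O(x^{-2})$. Hence $E_+=E_-=:E$ and
\begin{equation}\label{h1}
h_+(v)=h_-(1-v).
\end{equation}
Next, $F(v/t,\pm c+t)=t^{-E}v^Eh_\pm(v)+O(t^{1-E})$ as $t\to0$, and $\sigma_2$ replaces $v$ by $s_{\pm c}-v+O(t)$. Hence
\begin{equation}\label{h2}
v^Eh_\pm(v)=(s_{\pm c}-v)^Eh_\pm(s_{\pm c}-v).
\end{equation}
Put $\eps=2-s_c-s_{-c}=2(1-\mu_c)>0$. Apply in turn \eqref{h2} for $h_+$, \eqref{h1}, \eqref{h2} for $h_-$, and \eqref{h1} again. We get
\begin{equation}\label{diff}
\frac{h_+(v+\eps)}{h_+(v)}=\left(\frac{v\,(v+1-s_c)}{(v-s_c)(v+\eps-1)}\right)^E.
\end{equation}
The left-hand side has as many zeros as poles in each coset of $\eps\zz$. So the pairs $\{0,s_c-1\}$ and $\{s_c,1\}$ coincide modulo $\eps\zz$. Thus either $1\in\eps\zz$, or both $s_c$ and $2$ lie in $\eps\zz$. In both cases $N=2/\eps$ is an integer, and $\mu_c=1-\frac1N$.

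If $N$ is odd, then $1\notin\eps\zz$, and so $s_c\in\eps\zz$. Let $h_0$ be the factor of $h_+$ formed by its roots in $\eps\zz$. By \eqref{diff}, $h_0(v+\eps)/h_0(v)=(v/(v-s_c))^E$. Expansion at infinity gives $Es_c=\eps\deg h_0\geq0$. The same argument applies to $s_{-c}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pmain}]
Up to the exchange of $x$ and $y$, there are three cases.

\medskip\noindent{\bf Case 1: $f(\infty)=g(\infty)=\infty$.} Then $\deg f,\deg g\geq2$. By \eqref{ineq}, both degrees equal $2$, and $m=n=2\nu$. In Lemma \ref{lring} we get $\deg C_j\leq2(\nu-j)$, so we may assume that $C_\nu=1$. The lemma gives $\deg b=\nu$, and symmetrically $\deg a=\nu$. Since $a=q^\nu$, the denominator of $f$ has degree one. The same holds for $g$. After translations and a rescaling,
$$f=\beta-x+\frac rx,\qquad g=\beta'-\alpha y+\frac sy,\qquad \alpha\neq0.$$
The total degree of $C_jW_f^j$ is at most $2\nu+j$. Therefore, up to a constant factor,
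$$F=K^\nu+\nu K^{\nu-1}(\lambda x^2-\beta xy)+(\text{terms of degree}\leq3\nu-2),\qquad K=xy(x+y),$$
for some constant $\lambda$. Symmetrically, $F$ has such an expansion with $xy(x+\alpha y)$ in place of $K$ and $\lambda'y^2-\beta'xy$ in place of $\lambda x^2-\beta xy$. Hence $\alpha=1$ and $\beta'=\beta$. This is row 1. Note that $b$ is proportional to $y^{m/2}$.

\medskip\noindent{\bf Case 2: $f(\infty)$ is finite and $g(\infty)=\infty$.} Here $\deg q=\deg f$. Lemma \ref{lring}, applied to both involutions, gives $\frac n2\deg f\leq\deg a\leq\frac m2$. Together with \eqref{ineq}, this yields $\deg f=1$ and $\deg g=2$. Normalize $f=1/x$. By \eqref{odd}, the odd part of $g$ vanishes at infinity. So the pole of $g$ at infinity has order two, and $g$ is an even quadratic polynomial. This is row 3 with $B=1$.

\medskip\noindent{\bf Case 3: $f(\infty)$ and $g(\infty)$ are finite.} After translations, $f=r/x+O(x^{-2})$ and $g=s/y+O(y^{-2})$. Let $q_f$ be the monic least common denominator of $f(x)$ and $f(-x)$, and define $q_g$ likewise. Both are non-constant. The polynomials $a$ and $b$ are even, by Lemma \ref{lodd}. Hence $q_f^{n/2}$ divides $a$, and $q_g^{m/2}$ divides $b$. Thus
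$$\tfrac n2\deg q_f\leq\deg a\leq m,\qquad \tfrac m2\deg q_g\leq\deg b\leq n.$$

Suppose that $\deg q_f,\deg q_g\geq2$. Then all these inequalities are equalities. So $m=n=\deg b$, $q_f=x^2-\alpha$, $q_g=y^2-\beta$, and $b$ is proportional to $q_g^{m/2}$. Expanding \eqref{odd} at infinity gives $sm=r\deg b$, that is, $s=r$. This is row 2.

Otherwise we may assume that $q_f=x$, and normalize $f=1/x$. Lemma \ref{lres} applies. The set $\Pi=\{c:\mu_c>0\}$ is non-empty and symmetric, and so $s>0$. Exchanging the variables and rescaling turns $(f,g)$ into the pair $(g(x)/s,\ 1/(sy))$. Lemma \ref{lres} applies to this pair too, with $\mu_0=1/s$. Hence
\begin{equation}\label{sval}
s\leq2,\qquad\text{and if } s>1,\text{ then } s=1+\tfrac1j\ \text{ for an integer } j\geq1.
\end{equation}
In particular $|\Pi|\leq4$.

\smallskip
\emph{Subcase 3a: all the numbers $2\mu_c$ are integers.} This always holds if $|\Pi|=4$. The polynomial $B=\prod(y-c)^{2\mu_c}$ has degree $2s\leq4$ and is even or odd. By Lemma \ref{lres}, $g=\frac{B'}{2B}+\frac{B_1}B$, where $B_1$ is a polynomial of the same parity as $B$ and $\deg B_1\leq\deg B-2$. For $\deg B=2$ or $4$ this is row 3. For $\deg B=3$ it is row 4. For $\deg B=1$ it is row 5 with $j=1$.

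\smallskip
In the remaining subcases some $2\mu_c$ is not an integer.

\smallskip
\emph{Subcase 3b: $\Pi=\{\pm c\}$, $c\neq0$.} Then $s=2\mu_c\in(1,2)$ and the poles of $g$ are simple. By Lemma \ref{lres}(c) and \eqref{sval}, $2-\frac2N=1+\frac1j$, that is, $\frac2N+\frac1j=1$. Hence $N=4$ or $N=3$. For $N=4$ we have $s=\frac32$, which is row 8. For $N=3$ we have $s=\frac43$, and $(s_c,s_{-c})$ is one of $(\frac23,\frac23)$, $(\frac43,0)$, $(0,\frac43)$. These are rows 6 and 7.

\smallskip
\emph{Subcase 3c: $\Pi=\{0,\pm c\}$, $c\neq0$.} The three numbers $\mu$ are not all equal to $\frac12$, so $s>\frac32$. By \eqref{sval}, $s=\mu_0+2\mu_c=2$. The equality $\mu_c=\frac12$ would give Subcase 3a. Hence $\mu_0<1$ and $\mu_c<1$, and the poles are simple. Write $\mu_0=1-\frac1{N_0}$ and $\mu_c=1-\frac1N$. Then $\frac2N+\frac1{N_0}=1$, so $(N,N_0)=(4,2)$ or $(3,3)$. As in Subcase 3b, the first possibility gives row 11, and the second gives rows 9 and 10.

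\smallskip
\emph{Subcase 3d: $\Pi=\{0\}$.} Then $s=\mu_0<2$, and the pole of $g$ has order at most three. By Lemma \ref{lres}(a), $g=s/y+\kappa/y^2$. If $\kappa=0$, then $s^{\pm1}=\frac j{j+1}$, by Lemma \ref{lres}(c) and \eqref{sval}. This is row 5, possibly after the exchange of the variables.

Let $\kappa\neq0$. Then $1<s<2$, by Lemma \ref{lres}(b). By Lemma \ref{lring}, $F\in\cc[x,W]$. Hence $F\circ\iota$ is a polynomial. It is invariant for the pair $(1/x,\,g^\iota)$, where $g^\iota=(2-s)/y+\kappa$, see \eqref{iota}. Translate $x$ by $\kappa/2$, exchange the variables and rescale. We obtain the pair
$$\Bigl(\frac1x,\ \frac{s'}{y+\kappa/2}\Bigr),\qquad s'=\frac1{2-s}>1.$$
For this pair the set $\Pi$ consists of two points. By Subcases 3a and 3b, $s'\in\{2,\frac32,\frac43\}$. Thus $s\in\{\frac32,\frac43,\frac54\}$. The value $\frac32$ belongs to Subcase 3a, and the other two give rows 13 and 12.

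\medskip
It remains to prove the algebraic dependence. In every case the leading coefficient $b$ of $F$ is determined by $f$, $g$ and $m$, up to a constant factor. We noted this for rows 1 and 2, and for $f=1/x$ it follows from \eqref{odd}. Therefore the elements of $\mca$ of degree at most $m$ in $x$ form a space of dimension at most $m+1$. Two algebraically independent elements would make this dimension grow quadratically in $m$.
\end{proof}

Theorem \ref{t2} is proved.

\subsection{Arbitrary collections of vertices. Proof of Theorem \ref{tall} and its addendum}

\begin{lemma}\label{llin}
Let an infinite group $G\subset PGL_3(\cc)$, generated by involutions, preserve a non-constant rational function $R$. Then $R$ is constant either on the lines of a pencil, or on the conics of a pencil with regular generic member.
\end{lemma}

\begin{proof}
The stabilizer of $R$ is an infinite algebraic group. So it contains a subgroup isomorphic to $\cc$ or $\cc^*$, and $R$ is constant on the orbits of this subgroup. By the Jordan normal form, in a suitable chart the orbits lie either in concurrent lines, or in the parabolas $y-x^2=\mathrm{const}$, or in the curves $x^ky^l=\mathrm{const}$ with coprime $k,l\geq1$.

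Only the last case with $k\neq l$ has to be excluded. In this case $G$ preserves the pencil spanned by $x^ky^l$ and $z^{k+l}$, where $z=0$ is the line at infinity. The only lines in its members are the three coordinate lines, and they have distinct multiplicities $k$, $l$, $k+l$. Hence $G$ is diagonal. Being generated by involutions, it has order at most four, a contradiction.
\end{proof}

\begin{lemma}\label{lcomp}
Outside rows 2 and 3 the polynomial $H$ is not composite.
\end{lemma}

\begin{proof}
Let $H=P(H_0)$ with $\deg P=k$. Then $k$ divides both partial degrees of $H$. Moreover, the top homogeneous part of $H$ and its leading coefficient in $x$ are $k$-th powers.

In row 1 the top part is $xy(x+y)$. In rows 4, 5, 6, 7, 12 the partial degrees are $(2,3)$, $(j+1,j)$, $(3,4)$, $(3,4)$, $(4,5)$, and they are coprime. In rows 8, 9, 10, 11 the leading terms in $x$ are $Y^3x^4$, $y^2Y^2x^3$, $y^2Y^2x^3$, $y^2Y^3x^4$, with $\gamma\neq0$. So $k=1$ in all these rows.

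In row 13, $H$ is a product of five distinct irreducible factors. The curve $u=\frac23$ meets $L^*=0$ and $W=\kappa$, and the curve $u=\frac13$ meets $W=\kappa$ and $L=0$. Hence the affine curve $H=0$ is reduced and connected, which forces $k=1$.
\end{proof}

We also use the following consequence of the L\"uroth--Gordan--Noether theorem, see \cite[Chapter 1]{sch}. For a non-constant polynomial $H$, the algebraic closure of $\cc(H)$ in $\cc(x,y)$ equals $\cc(H_0)$ for some polynomial $H_0$, and $H\in\cc[H_0]$.

\begin{proof}[Proof of Theorem \ref{tall} and its addendum]
Each of the four types is integrable. For type (I), take an invariant of the finite group. For types (II) and (III), take an invariant of the finite group acting on the parameter of the pencil. For type (IV), take $(H+h)^2$.

Conversely, let $R$ be an integral. Suppose first that $R$ is constant on the lines through a point $O$. Then $O$ is its only indeterminacy point. By Lemma \ref{lvert}, each vertex distinct from $O$ is projective. Its involution preserves $R$, hence fixes $O$. The induced group on the pencil through $O$ preserves a non-constant rational function, so it is finite. This is type (II).

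From now on $R$ is not constant on the lines of any pencil. By Lemma \ref{lvert}, every vertex carries a birational involution preserving $R$. Let $G$ be the group generated by the projective ones.

If $G$ is infinite, then $R=\psi(\lambda)$, where $\lambda$ is the parameter of a pencil of conics with regular generic member (Lemma \ref{llin}). The field $\cc(\lambda)$ is the algebraic closure of $\cc(R)$ in the field of rational functions. So every involution acts on $\lambda$ by a M\"obius transformation preserving $\psi$. These transformations generate a finite group. This is type (III).

Let $G$ be finite. If all the vertices are projective, we get type (I). If all the non-projective vertices lie at one point fixed by $G$, we get type (II). In the remaining case, among the given involutions and their conjugates by $G$ there are two non-projective ones with distinct centers. They preserve $R$, and we add them to the multibilliard. By Theorem \ref{t2}, in a suitable chart they are the involutions $\sigma_1$, $\sigma_2$ of a row of the table.

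By Lemma \ref{lvert} and Proposition \ref{pmain}, $R$ is algebraic over $\cc(H)$. Hence $R=\psi(H_0)$, with $H_0$ as above. As before, each involution $\sigma$ of the multibilliard satisfies $H_0\circ\sigma=\phi_\sigma(H_0)$, where the M\"obius transformations $\phi_\sigma$ generate a finite group.

\medskip\noindent{\bf Claim.} {\it Each $\phi_\sigma$ is affine, and $\sigma$ is $\sigma_1$, $\sigma_2$, an affine involution or, in row 1, $\sigma_3$.}

\smallskip
Let $A$ be the vertex carrying $\sigma$. Suppose that $A$ is a finite point. Then it is not an indeterminacy point of $R$, and so $\sigma$ is projective. The polar divisor of $H_0\circ\sigma$ is therefore a multiple of a line. If $\phi_\sigma$ were not affine, then $H_0-\mathrm{const}$ would be a power of an affine function, and $R$ would be constant on parallel lines. This was excluded. Hence $\phi_\sigma$ and $\sigma$ are affine.

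Suppose that $A$ lies at infinity. On a generic affine line through $A$, the involution $\sigma$ is affine and $H_0$ is a non-constant polynomial. So $\phi_\sigma$ has no finite pole, and it is affine. If $\sigma$ is projective, it preserves the line at infinity and is affine. If not, then $A$ is an indeterminacy point of $R$, hence a zero of the top homogeneous part of $H$. This part is a monomial in rows 2--13, and it is $xy(x+y)$ in row 1. So $A$ is the center of $\sigma_1$, of $\sigma_2$ or, in row 1, of $\sigma_3$. These involutions preserve $R$; for $\sigma_3$ this holds because $H$ is not composite in row 1. By Lemma \ref{lvert}, $\sigma$ is one of them. The claim is proved.

\medskip
A finite group of affine maps of a line contains at most one non-trivial involution. So, after adding a constant to $H_0$, we have $H_0\circ\sigma=\pm H_0$ for all $\sigma$. If $H$ is not composite, then $H+h$ is proportional to $H_0$ for some $h$, and we get type (IV).

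If $H$ is composite, we are in row 2 or 3. Then $H$ is quadratic in $H_0$, and $H_0$ has degree one in $x$. Hence $H_0\circ\sigma_2=-H_0$, while $H\circ\sigma_2=H$. It follows that $H$ is an affine function of $H_0^2$. So all the involutions preserve $H$, and we get type (IV) again.

Finally, in the situation of the addendum, Proposition \ref{pmain} shows that every integral is $\psi(H+h)$ for a rational function $\psi$. Its degree is $\deg\psi\cdot\deg H$. The function $\psi$ is arbitrary if all the involutions preserve $H$, and it has to be even otherwise. Together with Lemma \ref{lcomp}, this proves the addendum.
\end{proof}

\section{Piecewise $C^1$-smooth projective billiards. Proofs of Theorems \ref{tC1} and \ref{tfinal}}

Let $C$ be an arc as in Theorem \ref{tC1}. After cutting it into finitely many pieces, we may assume that it is a graph $X_2=\varphi(X_1)$ of a $C^1$-smooth function on a compact interval $J$. We give the line $X_2=pX_1+q$ the coordinates $(p,q)$. The tangent line to $C$ over $t\in J$ is then the point
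$$P(t)=(p(t),q(t))=(\varphi'(t),\ \varphi(t)-t\varphi'(t)),$$
which depends continuously on $t$. Write the integral as $R=F_1/F_2$ in lowest terms. Let $\mcb$ be the finite set $\{F_1=F_2=0\}$, and put $J^o=\{t\in J:P(t)\notin\mcb\}$.

\subsection{The tangent lines lie in level curves of the integral}

\begin{lemma}\label{lconst}
The function $R(P(t))$ is locally constant on $J^o$.
\end{lemma}

\begin{proof}
Let $D(X_1,X_2,p)$ be the Wronskian, with respect to $p$, of the two polynomials $F_i(p,X_2-pX_1)$. It is not identically zero, since $R$ is non-constant. The tangent line is fixed by the reflection. A fixed point of a non-trivial involution is critical for every invariant function. Hence
$$D(t,\varphi(t),\varphi'(t))=0\qquad\text{on } J;$$
at the finitely many disregarded points this holds by continuity.

Consider any analytic solution $\psi$ of this equation. Along its tangent lines $(\psi',\psi-t\psi')$, the derivative of $R$ equals $\psi''(R_p-tR_q)$, which is zero. So $R$ is locally constant on those of its tangent lines that do not belong to $\mcb$.

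There is an algebraic curve $\Delta$ in the $(X_1,X_2)$-plane outside which the squarefree part of $D$ has only simple roots in $p$. By the Implicit Function Theorem, off $\Delta$ the function $\varphi$ locally solves an analytic equation of the form $\varphi'=\Phi(t,\varphi)$. So it is analytic there. Thus the points of $C\setminus\Delta$ contribute countably many values of $R(P(t))$. The same is true of the isolated points of $C\cap\Delta$ and of the singular points of $\Delta$.

At every other point of $C\cap\Delta$ the curves $C$ and $\Delta$ are tangent. These points are covered by countably many analytic graphs $X_2=\psi(X_1)$ contained in $\Delta$. On each graph the function $D(t,\psi,\psi')$ either has isolated zeros, or vanishes identically. In both cases the graph contributes countably many values.

So the continuous function $R(P(t))$ takes countably many values on $J^o$. Therefore it is constant on each component of $J^o$.
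\end{proof}

\begin{lemma}\label{lenv}
Let $P$ be non-constant on an interval $I\subset J$, and let $P(I)$ lie in a regular analytic curve $\Gamma$. Then $I$ consists of a non-degenerate interval $K$ and at most two intervals on which $P$ is constant. On $K$ the map $P$ is injective, and the arc $C$ is the envelope of the lines from $P(K)\subset\Gamma$. In particular, $C$ contains a nonlinear analytic arc over $K$.
\end{lemma}

\begin{proof}
Let $K$ be the set of points at which $P|_I$, or equivalently $p|_I$, is not locally constant. It is closed in $I$. For $t,t'\in I$ one has
$$q(t')-q(t)+t\,(p(t')-p(t))=\int_t^{t'}(p(\tau)-p(t'))\,d\tau.$$
Let $t\in K$. Choose $t'\to t$ so that $|p(t')-p(t)|$ is positive and is the maximum of $|p(\tau)-p(t)|$ for $\tau$ between $t$ and $t'$. Then the integral is $o(|p(t')-p(t)|)$. Hence the slope $dq/dp$ of $\Gamma$ at $P(t)$ equals $-t$.

So $P(t)$ determines $t\in K$, and $P$ is injective on $K$. The two ends of a gap in $K$ would have the same image, so $K$ is an interval. It is non-degenerate, because $P$ is non-constant. Write $\Gamma$ locally as $q=\chi(p)$. On $K$ we have $t=-\chi'(p)$ and $\varphi=\chi(p)-p\chi'(p)$. These are the equations of the envelope. It is analytic and nonlinear wherever $\chi''\neq0$, and $\chi''\not\equiv0$ since $t$ varies.
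\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{tC1}]
Let $I$ be a component of $J^o$ on which $P$ is non-constant. By Lemma \ref{lconst}, $P(I)$ lies in a level curve $\Gamma$ of $R$. Let $\Sigma$ be the finite set of singular points of the reduced curve $\Gamma$.

Consider a component $I'$ of the set $\{t\in I:P(t)\notin\Sigma\}$. The map $P$ is non-constant on $I'$, since otherwise $I'$ would be closed in $I$ and equal to it. By Lemma \ref{lenv}, $C$ contains a nonlinear analytic arc over $I'$. This arc is conical, by Theorem \ref{tA}. Hence the irreducible component of $\Gamma$ containing $P(I')$ is a regular conic.

By Theorem \ref{tB}, Statement 1), two distinct conics obtained in this way span a pencil on whose members $R$ is constant. So they meet only at indeterminacy points of $R$. The connected set $P(I)$ avoids $\mcb$, and $P(I)\setminus\Sigma$ is dense in it. Therefore $P(I)$ lies in a single conic. Apply Lemma \ref{lenv} to this conic and to the closure $\overline I$. We find that over $\overline I$ the curve $C$ is a conical arc, possibly continued by segments at its ends.

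If $\overline I$ contains no endpoint of $J$, then $P$ sends both ends of $I$ to $\mcb$. Their images are distinct, because $P$ is injective on $K$. As $\mcb$ is finite and $P$ is uniformly continuous, there are only finitely many such components $I$. On each of the finitely many complementary intervals, $P$ takes countably many values. So it is constant there, and $C$ is a segment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tfinal}]
By Theorem \ref{tC1}, the boundary of a rationally integrable billiard is piecewise analytic. If the billiard is not polygonal, Theorem \ref{tB} applies. If it is polygonal, Theorem \ref{tall} applies, and it remains to translate types (I)--(III).

For type (I), lift the involutions to linear reflections of $\rr^3$. They generate a finite group, which preserves a Euclidean scalar product. This gives a spherical billiard.

For type (II), send the line dual to $O$ to infinity. Each finite side then carries a field of parallel lines. The linear parts of the reflections have determinant $-1$ and generate a group with finite image in $PGL_2(\rr)$. So this group is finite. It preserves a Euclidean metric, for which the line fields are normal, and its finiteness is the stated condition on the angles.

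For type (III), use Remark \ref{rconic}. Conversely, the duals of the listed polygons have the corresponding types, so these polygons are integrable.
\end{proof}

\section{Polygons of type (IV): line fields and examples}

Give the line $xX_1+yX_2=1$ the coordinates $(x,y)$. The vertices carrying $\sigma_1$ and $\sigma_2$ are then dual to the $X_1$-axis and the $X_2$-axis. The transversal lines at the points $(X_1,0)$ and $(0,X_2)$ have coordinates
$$\Bigl(\frac1{X_1},\ \frac12f\Bigl(\frac1{X_1}\Bigr)\Bigr)\qquad\text{and}\qquad\Bigl(\frac12g\Bigl(\frac1{X_2}\Bigr),\ \frac1{X_2}\Bigr)$$
respectively. Thus every real pair from the table defines an integrable billiard in a quadrant.

The central symmetry $(x,y)\mapsto(-x,-y)$ corresponds to the line at infinity, carrying the field of lines through the origin. Adding this side turns the quadrant into a projective triangle, which is projectively equivalent to a bounded one.

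\begin{proposition}
Let $s\in\rr\setminus\{0\}$. In the projective triangle $\{X_1,X_2>0\}$, equip the side $X_2=0$ with the lines tangent to the hyperbola $X_1X_2=\frac12$. Equip the side $X_1=0$ with the lines tangent to the hyperbola $X_1X_2=\frac1{2s}$, and the infinite side with the lines through the origin. This billiard is rationally integrable if and only if $s=1$ or $s^{\pm1}=\frac j{j+1}$ for an integer $j\geq1$. In the latter case the minimal degree of an integral is $4j+2$.
\end{proposition}

\begin{proof}
The dual multibilliard consists of the central symmetry and the pair \eqref{pair} with $f=1/x$, $g=s/y$. Necessity follows from Lemma \ref{lres} and \eqref{sval}. For $s=1$ the function $(xy-\frac12)^2$ is an integral. The other values give row 5. There $\deg H=2j+1$, and the central symmetry changes the sign of $H$. It remains to apply the addendum to Theorem \ref{tall}.
\end{proof}

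The value $s=1$, for which the two hyperbolas coincide, is the one allowed in a billiard of dual pencil type \cite{multi}.

\begin{example}
Take rows 6, 8, 9 and 11, with $\kappa=0$. In each of them $H$ is even or odd under the central symmetry, so we again obtain integrable triangles. By the addendum to Theorem \ref{tall}, the minimal degrees of their integrals are $14$, $10$, $18$ and $12$ respectively.
\end{example}

\end{document}
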